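\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Creating subdivision rules from geometrically finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subdivision rules for hyperbolic 3-manifolds have been built from special polyhedral decompositions, such as right-angled ones. We show that no such decomposition is needed. A non-elementary discrete group of isometries of $\HH^{n+1}$, $n\geq 2$, has a finite subdivision rule on the sphere at infinity, with cells of the same type differing by group elements, if and only if it is geometrically finite. In particular, every closed or finite-volume hyperbolic manifold of dimension at least three has one. The rule can have bounded valence exactly when the group is convex cocompact.
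\end{abstract}

\maketitle

\section{Introduction}

Cannon conjectured that a Gromov hyperbolic group with a 2-sphere at infinity acts properly and cocompactly on hyperbolic 3-space. His approach was to study recursive sequences of covers of the sphere \cite{Cannon,CS}. Finite subdivision rules were introduced in \cite{CFP} as models for these sequences. The covers that a group actually provides, however, consist of overlapping and possibly wild sets, while a subdivision rule produces nested cell structures. This leaves the question of which groups really have a subdivision rule on their sphere at infinity.

Cannon, Floyd and Parry \cite{CFP} gave one example, from the right-angled dodecahedron. Rushton \cite{Poly} found replacement rules for 3-manifolds glued from `spread out' polyhedra with all edge cycles of even length at least four. He converted them into subdivision rules for closed manifolds made of right-angled hyperbolic polyhedra, and for certain manifolds with boundary. He later found rules for special cubulated groups \cite{Cubulated} and for all Gromov hyperbolic groups \cite{AllHyp}. Those rules live on auxiliary spheres, and in the second case they record only the quasi-isometry type of the group. In another direction, there are Markov codings of limit sets by group elements for Fuchsian groups \cite{BS}, for Kleinian groups with an even-cornered fundamental domain \cite{AR}, and, with countably many symbols, for groups with cusps \cite{LP}. These do not provide finite cell structures for general groups.

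In this paper we answer the question for discrete groups of hyperbolic isometries in every dimension from three on. We ask that the rule act on the sphere at infinity itself, and that cells of the same type be translates of one another under the group. Such a rule exists exactly when the group is geometrically finite (Theorem \ref{Main}). So for hyperbolic manifolds all the combinatorial hypotheses of \cite{Poly} can be dropped. Cusps of any rank, infinite volume and torsion are allowed. A proof of Cannon's conjecture has recently been announced \cite{OpenAI}. We do not use it, but together with our theorem it gives every hyperbolic group with a 2-sphere at infinity a subdivision rule on its own boundary.

As in \cite{Poly}, we first find a replacement rule for the boundaries of growing balls and then convert it into a subdivision rule. Our balls are convex hulls rather than unions of fundamental domains. The finiteness of their local patterns is a version of Cannon's finiteness of cone types \cite{Cone}. The plan of redrawing a cell structure inside a much finer one and passing to a limit is due to Farrell and Jones \cite{FJ1,FJ2}, who used it for high powers of expanding and hyperbolic maps. It was used for branched covers of the 2-sphere in \cite{CFPrat,BM}. Here there is no single map to iterate, and we must keep the complexity of the cells from growing from one stage to the next. Proposition \ref{Redraw} does this by showing that $n$ barycentric subdivisions always leave enough room for the redrawing.

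\section{Preliminaries}

Throughout, $n\geq2$ and $G$ is a non-elementary discrete group of isometries of $\HH^{n+1}$. Its limit set is $\Lambda\subset\Sp^n$, and $\cC$ is the convex hull of $\Lambda$. We write $N_t$ for closed $t$-neighborhoods. A cell complex is \textbf{regular} if each closed cell is an embedded ball whose boundary is a union of cells. Closed $n$-cells are called \textbf{tiles}.

\begin{defi}
A \textbf{finite subdivision rule} $\cR$ consists of a finite CW complex $S_\cR$ that is the union of its closed $n$-cells, a subdivision $\cR(S_\cR)$, and a map $\sigma_\cR\colon\cR(S_\cR)\to S_\cR$ taking each open cell homeomorphically onto an open cell. An \textbf{$\cR$-complex} is a cell complex $Y$ with a map $f\colon Y\to S_\cR$ of the same kind. Pulling back $\cR(S_\cR)$ gives a subdivision $\cR(Y)$, which is an $\cR$-complex by way of $\sigma_\cR f$. The \textbf{type} of a cell of $\cR^m(Y)$ is its image in $S_\cR$. Two open cells of the same type are canonically homeomorphic.
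\end{defi}

\begin{defi}\label{ForG}
We call $\cR$ a \textbf{subdivision rule for $G$} if $\Sp^n$ is an $\cR$-complex $Y$ such that the complexes $Y_m=\cR^m(Y)$ are regular and the following hold.
\begin{enumerate}
\item The canonical homeomorphism between two open cells of the same type, at any two stages, is the restriction of an element of $G$.
\item The largest diameter of an open cell of $Y_m$ that meets $\Lambda$ tends to $0$.
\item There is a uniform bound on the number of cells of $Y_m$ having a given cell of positive dimension as a face.
\end{enumerate}
The rule has \textbf{bounded valence} if (3) also holds for vertices.
\end{defi}

Condition (3) is automatic when $n=2$. Tiles away from $\Lambda$ may stop subdividing, like the boundary faces in \cite{Poly}.

The group $G$ is \textbf{geometrically finite} if every limit point is conical or bounded parabolic, and \textbf{convex cocompact} if every limit point is conical. We use the following facts about a geometrically finite group \cite{Bow1,Bow2}. It is finitely generated and has finitely many orbits of parabolic points $p$. There is an invariant family of disjoint closed horoballs $H_p$, and for each $t$ the action is cocompact on the points of $N_t(\cC)$ that have depth at most $t$ in these horoballs. If $p$ is placed at infinity, its stabilizer acts properly and cocompactly on an affine subspace $\R^r\subset\R^n$, and a finite-index subgroup $\Z^r$ acts on $\R^r$ by translations. The set $\Lambda\setminus\{p\}$ lies within bounded distance of $\R^r$.

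\begin{defi}
A \textbf{smooth triangulation} $T$ of an open set $U\subset\Sp^n$ is a locally finite triangulation in which each closed simplex is parametrized by a smooth embedding of a regular simplex with unit edges. These regular simplices define a path metric $d_T$. We write $x_v$ for the barycentric coordinate of a vertex $v$. We call $T$ \textbf{colored} if its vertices have colors $0,\dots,n$, distinct on each simplex. Barycentric subdivisions are colored by dimension.
\end{defi}

\begin{defi}\label{Dual}
Let a simplex $\rho$ be covered by convex polytopes $E_w$, one for each vertex $w$. For $x\in\rho$, let $\rho(x)$ be the smallest face containing $x$, and let $S(x)=\{w:x\in E_w\}$. The $E_w$ form a \textbf{dual decomposition} if $S(x)\subset\rho(x)$ for all $x$, and if for each face $\rho'$ and each nonempty set $S$ of its vertices, the set $\{x:\rho(x)=\rho',\ S(x)=S\}$ is nonempty and is the relative interior of $\rho'\cap\bigcap_{w\in S}E_w$.
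\end{defi}

Coning from the barycenters of these polytopes triangulates $\rho$, with one simplex for each chain of pairs $(\rho',S)$. So any two dual decompositions are related by a canonical piecewise affine homeomorphism, compatible with restriction to faces.

Fix $\theta=1/(2n+2)$. In a colored triangulation, let $x_i$ be the sum of the $x_v$ of color $i$. The \textbf{region of color $i$} is
\begin{equation}\label{Region}
\{x_j\leq\theta\text{ for all }j<i,\quad x_i\geq\theta\}.
\end{equation}
It has one component $v^*$ for each vertex $v$ of color $i$. The $v^*$ form a dual decomposition of each simplex. Indeed, to realize $(\rho',S)$, give the coordinate $\theta$ to every vertex of $S$ but the last, give $\theta/2$ to the vertices of $\rho'\setminus S$, and give the remainder to the last vertex of $S$. So the sets $\sigma^*=\bigcap_{v\in\sigma}v^*$ are a copy of the usual dual blocks. Smooth triangulations are combinatorial \cite{Wh}, so the $\sigma^*$ form a regular cell complex, the \textbf{dual complex}.

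Our main result is the following.

\begin{thm}\label{Main}
Let $G$ be a non-elementary discrete group of isometries of $\HH^{n+1}$, $n\geq2$.
\begin{enumerate}
\item[(a)] There is a subdivision rule for $G$ if and only if $G$ is geometrically finite.
\item[(b)] There is one of bounded valence if and only if $G$ is convex cocompact.
\item[(c)] There is one in which the diameters of all cells tend to $0$ if and only if $G$ has finite covolume.
\end{enumerate}
\end{thm}

\section{Existence of replacement rules}

Until Section \ref{Converse}, $G$ is geometrically finite. A rule for a finite-index subgroup is a rule for $G$, so by Selberg's lemma we may assume that $G$ is torsion-free.

Let $\HH_0$ be what remains of $\HH^{n+1}$ after removing the points of depth greater than $2$ in the horoballs $H_p$. Let $P\subset N_1(\HH_0)$ be a locally finite $G$-invariant set such that every point of $\HH_0$ is at distance less than $1$ from $P$. Let $L$ be a large number. Given a nonempty closed convex set $B$, call $H_p$ \textbf{attached} if it meets $N_L(B)$. Put
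\[
B^+=N_L(B)\cup\bigcup_{H_p\text{ attached}}H_p,\qquad B^\sharp=\text{the closed convex hull of }P\cap B^+ .
\]
Let $U(B)$ be the set of points of $\Sp^n$ not in the closure of $B$. The \textbf{foot} $\pi_B(\xi)$ of $\xi\in U(B)$ is the unique point of $B$ minimizing the Busemann function of $\xi$. We also write $\pi_B$ for the nearest point projection from $\HH^{n+1}$.

\begin{lem}\label{Hull}
There is a constant $D\geq1$, depending only on $n$, such that the following hold for $L\geq4$.
\begin{enumerate}
\item[(a)] If $N_3(x)\subset B^+$, then $x$ is interior to $B^\sharp$.
\item[(b)] Every proper face of $B^\sharp$ has diameter at most $D$ and is spanned by points of $P$.
\item[(c)] The set $U(B)\setminus U(B^\sharp)$ is discrete in $U(B)$, and consists of the $p\in U(B)$ with $H_p$ attached. Near such a point, $B^+$ coincides with $H_p$.
\item[(d)] For $\xi\in U(B^\sharp)$, the foot $\pi_{B^\sharp}(\xi)$ is at distance at least $L-3$ from $B$, and within $1$ of the ray $[x,\xi)$ for every $x\in B^\sharp$.
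\end{enumerate}
Parts (a) and (b) also hold for the closed convex hull $B_p$ of $P\cap H_p$, with $H_p$ in place of $B^+$.
\end{lem}

\begin{proof}
(a) If not, some open half-space with $x$ on its boundary misses $P\cap B^+$. Move distance $2$ from $x$, perpendicularly into the half-space, to a point $x'$. If $x'\in\HH_0$, a point of $P$ near $x'$ gives a contradiction. Otherwise $x'$ has depth greater than $2$ in some $H_p$, and $H_p\subset B^+$ because it meets $B^+$. The parallel half-space beyond $x'$ contains a point of depth exactly $2$ in $H_p$, and a point of $P$ near it gives a contradiction.

(b) The set $B^+$ is uniformly quasiconvex, so $B^\sharp$ lies within bounded distance of it \cite[Proposition 2.5.4]{Bow2}. Hence a segment in a face lies within a distance $c=c(n)$ of the union of $N_L(B)$ and two attached horoballs. At least a third of it, of length $2s$ say, lies within $c$ of just one of these convex sets. The functions $\sinh d(\cdot,B)$ and $e^{-\mathrm{depth}}$ are suprema of linear functions in the hyperboloid model. So at the midpoint of that third they are at most $1/\cosh s$ times their larger endpoint value. If $s$ exceeds a constant independent of $L$, the midpoint satisfies the hypothesis of (a), which is impossible. A bounded face of a closed convex hull in the Klein model is spanned by points of the given set.

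(c) Only finitely many horoballs have Euclidean diameter above any given $\varepsilon$ in the ball model, and each attached one meets $N_L(B)$. So $B^+$ accumulates in $U(B)$ only at centers of attached horoballs, and near each center it is the horoball. By (a), these centers are in the closure of $B^\sharp$.

(d) The first claim follows from (a). The angle at the foot between $x$ and $\xi$ is at least $\pi/2$, so the foot is within $\log(1+\sqrt2)$ of $[x,\xi)$.
\end{proof}

We now put $P$ in general position. Only finitely many conjugacy classes of $g\in G$ move some $x\in N_1(\HH_0)$ by at most $10D$. To see this, note that $g$ also moves $\pi_\cC(x)$ by at most $10D$. Either $\pi_\cC(x)$ lies in a fixed cocompact set, or it is so deep in some $H_p$ that $g$ fixes $p$. In the second case $g$ moves a point of $\R^n$, and hence a point of $\R^r$, by a bounded Euclidean distance. Both cases give finitely many classes. Finitely generated linear groups are residually finite, so after passing to a finite-index subgroup we may assume that there is no such $g\neq1$.

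Take a maximal invariant $\frac12$-separated subset of $\HH_0$, and move it one orbit at a time by less than $\frac1{10}$. A point has boundedly many neighbors within distance $4D$, none in its own orbit. So we can place it at a definite distance from every totally geodesic subspace spanned by at most $n+1$ neighbors already placed. We take $P$ to be the result. Any set of at most $n+2$ points of $P$ with diameter at most $3D$ is then uniformly affinely independent. In particular, the faces in Lemma \ref{Hull} are simplices.

Fix $o\in\cC$. Put $B_{-1}=\{o\}$ and $B_{k}=B_{k-1}^\sharp$. Write $U_k=U(B_k)$, $\pi_k=\pi_{B_k}$ and $Z_k=U_k\setminus U_{k+1}$. Let $R=4D+20$.

\begin{defi}
An element $g\in G$ \textbf{matches} $(k,\xi)$ with $(k',g\xi)$ if $\xi\in U_k$ and $g$ takes $B_k\cap N_R(\pi_k\xi)$ onto $B_{k'}\cap N_R(g\pi_k\xi)$.
\end{defi}

In that case $g\pi_k\xi=\pi_{k'}g\xi$, since a local minimum of a convex function is global. Because $P$ is locally finite, the vertices of the $B_k$ in any $G$-cocompact set have only finitely many neighborhoods of a given radius, up to $G$. So the next theorem is a replacement rule for the surfaces $\partial B_k$.

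\begin{thm}\label{Replace}
Let $L$ be large. Suppose that $g$ matches $(k,\xi)$ with $(k',g\xi)$, and that $d(\pi_k\zeta,\pi_k\xi)\leq5$. Then $\zeta\in U_{k+1}$ if and only if $g\zeta\in U_{k'+1}$, and in that case $g$ matches $(k+1,\zeta)$ with $(k'+1,g\zeta)$.
\end{thm}

\begin{proof}
Put $B=B_k$ and $B'=g^{-1}B_{k'}$. First let $\zeta$ be any point whose foot $x=\pi_B\zeta$ is within $10$ of $\pi_B\xi$. The point $\zeta$ is the center of an attached horoball exactly when that horoball contains the point at distance $L$ along $[x,\zeta)$. This condition is the same for $B$ and $B'$. Suppose that it fails.

Let $a$ be a vertex of the smallest face of $B^\sharp$ containing $\pi_{B^\sharp}\zeta$. By Lemma \ref{Hull}(d), $\pi_Ba$ is within $D+1$ of $x$. We claim that $a\in B'^+$. If $a\in N_L(B)$, this holds because $\pi_Ba=\pi_{B'}a$. Otherwise $a$ lies in an attached horoball $H$. Follow a segment in $H$ from $a$ until it first meets $N_L(B)$, at a point $b$. For large $L$ this segment has projection of diameter at most $1$. So $\pi_Bb=\pi_{B'}b$, and $H$ is attached to $B'$ too. This proves the claim. Thus $\pi_{B^\sharp}\zeta\in B'^\sharp$, and symmetrically $\pi_{B'^\sharp}\zeta\in B^\sharp$. By uniqueness of the minimum, the two feet are equal.

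Now let $\zeta$ be as in the theorem. Suppose that the foot of $\zeta'$ in $B^\sharp$ is within $R$ of that of $\zeta$. If $L$ is large compared with $R$, these feet project to points of $B$ at most $1$ apart. By Lemma \ref{Hull}(d), $d(\pi_B\zeta',\pi_B\zeta)\leq3$, so the argument above applies to $\zeta'$. The same holds with $B$ and $B'$ exchanged. Hence $B^\sharp$ and $B'^\sharp$ have the same boundary points and outer normals in the $R$-ball about the foot of $\zeta$, and so they agree in that ball.
\end{proof}

\begin{lem}\label{Periodic}
Each $p\in Z_k$ has a neighborhood $O$ such that $B_{k+1}$ and $B_p$ agree on $N_R(\pi_{k+1}\xi)$ for all $\xi\in O\setminus\{p\}$. Hence an element $\gamma$ fixing $p$ matches $(k+1,\xi)$ with $(k+1,\gamma\xi)$ whenever both points lie in $O\setminus\{p\}$.
\end{lem}

\begin{proof}
As $\xi\to p$, its foot leaves every compact set while staying near $[o,\xi)$, so the foot tends to $p$. By Lemma \ref{Hull}(b) and (c), the face containing the foot is eventually spanned by points of $P\cap H_p$. Since $B_p\subset B_{k+1}$, the feet in the two sets are then equal. A normal ray to either set from a point near $p$ ends near $p$. So the two sets have the same boundary points and normals near $p$.
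\end{proof}

Next we carry these surfaces to the sphere. Let $B$ be one of the polyhedra $B_k$ ($k\geq0$) or $B_p$, and work in the hyperboloid model. For a face $F$, let $\nu_F$ be the sum of the outer unit normals of the facets containing $F$. Let $F$ have vertices $a_i$, and let $F\subseteq F_0\subsetneq\dots\subsetneq F_b$ be a chain of proper faces. Map a product of two simplices to $\Sp^n$ by sending $(s,t)$ to the endpoint of the ray that starts at the normalization of $\sum s_ia_i$ and has direction $\sum t_j\nu_{F_j}$. The endpoint map is a homeomorphism from the outer unit normal bundle of $B$ onto $U(B)$, so these products decompose $U(B)$. Each is smoothly embedded, because the endpoint map embeds the unit normal bundle of any totally geodesic subspace.

Subdivide this complex barycentrically. Then apply the $N$-th edgewise subdivision \cite{EG}, which cuts each simplex, compatibly along faces, into copies of finitely many fixed shapes scaled by $1/N$. Call the result $T'(B)$, and let $T(B)$ be its $n$-th barycentric subdivision. Write $T_k'=T'(B_k)$, $T_k=T(B_k)$ and $d_k=d_{T_k}$. For a vertex $v$ of $T_k$, take the visual sphere at $\pi_kv$, project it stereographically with $v$ going to the origin, and enlarge by $N$. This is the \textbf{chart at $v$}.

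\begin{lem}\label{Bounds}
There is a constant $C$, independent of $k$ and of all large $N$ and $L$, with the following properties.
\begin{enumerate}
\item[(a)] In the chart at $v$, each $n$-simplex of $T_k$ containing $v$ has a parametrization $\phi$ with $\|\phi'\|,\|\phi''\|,\|(\phi')^{-1}\|\leq C$.
\item[(b)] The map $\pi_k$ is $C/N$-Lipschitz for $d_k$.
\item[(c)] In the chart at $v$, each $n$-simplex of $T'_{k+1}$ meeting the star of $v$ has $\|\phi'\|\leq s$, $\|(\phi')^{-1}\|\leq C/s$ and $\|\phi''\|\leq Cs/N$, for some $s\leq Ce^{-L}$.
\item[(d)] In Euclidean coordinates with $p=\infty$, the simplices of $T'(B_p)$ satisfy the three inequalities in (c), with $s$ bounded.
\end{enumerate}
\end{lem}

\begin{proof}
By the choice of $P$, the faces containing a vertex $a$ of $B$ form, up to isometry, a member of a compact family of configurations in general position. The product cells with $a\in F$ depend continuously on this configuration. So in the visual metric at $a$ their parametrizations have uniformly bounded first and second derivatives and inverse first derivatives. The foot is a uniformly Lipschitz function on them. Edgewise subdivision divides first derivatives by $N$ and second derivatives by $N^2$, up to constants. This gives (a) and (b).

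For (c), take a product cell of $B_{k+1}$ that meets the star of $v$, and a vertex $a$ of its face $F$. By Lemma \ref{Hull}, the distance $t=d(\pi_kv,a)$ is at least $L$ minus a constant, and the ray from $\pi_kv$ to any point $\zeta$ of the cell passes within bounded distance of $a$. So the angle $\alpha$ at $a$ between $\zeta$ and $\pi_kv$ is bounded below. The change from the visual sphere at $a$ to that at $\pi_kv$ is a M\"obius map with conformal factor $(\cosh t-\sinh t\cos\alpha)^{-1}$. On the cell this is comparable to $e^{-t}$ and has bounded logarithmic derivative. This gives (c). Part (d) is the same computation with $p$ in place of $\pi_kv$, since the vertices of $B_p$ lie within bounded distance of $\partial H_p$.
\end{proof}

The same computation with $o$ in place of $\pi_kv$ shows that a simplex of $T_k$ or $T'_k$ containing $\xi$ has spherical diameter at most a constant times $e^{-d(o,\pi_k\xi)}$. Also, $d(o,\pi_k\xi)\geq(k+1)(L-3)$.

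\section{Forming subdivision rules from replacement rules}

The dual complexes of the $T_k$ are not nested. We will make them nested by moving them. The first step is a statement about a single simplex.

\begin{lem}\label{Simplex}
Let $f_0,\dots,f_q$ be affine functions on a simplex $\rho$, none taking both signs, with $f_q\equiv1$. Suppose that their positive values at vertices lie in $[1/A,A]$. Let $\eta_0,\dots,\eta_q$ be positive, with $\eta_q=1/(4A)$ and $\sum_{j<i}\eta_j\leq\eta_i/(4A^2)$ for each $i$. For a vertex $w$, let $c(w)$ be the first $i$ with $f_i(w)>0$. Put
\[
\Sigma_i=\{f_j\leq\eta_j\text{ for all }j<i,\ f_i\geq\eta_i\},\qquad
E_w=\Sigma_{c(w)}\cap\{x_w\geq x_{w'}\text{ whenever }c(w')=c(w)\}.
\]
Then the $E_w$ form a dual decomposition of $\rho$, and $\Sigma_i$ is the union of the $E_w$ with $c(w)=i$.
\end{lem}

\begin{proof}
Let $X_i=\sum_{c(w)=i}x_w$. Then $f_i\leq A(X_0+\dots+X_i)$. If some vertex has $c(w)=i$, then $f_i\geq0$ on $\rho$, and so $f_i\geq X_i/A$. Therefore
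\begin{equation}\label{Small}
f_j\leq\eta_j\text{ for all }j<i\quad\Longrightarrow\quad X_j\leq A\eta_j\text{ for all }j<i,\ \text{ and }\ f_i\leq AX_i+\eta_i/4 .
\end{equation}
So $X_i>0$ on $\Sigma_i$. This proves the last assertion, and shows that $S(x)\subset\rho(x)$.

Let $S\subset\rho'$ and $e=\max c(S)$. A point has $\rho(x)=\rho'$ and $S(x)=S$ exactly when it lies in the open face $\rho'$ and satisfies the following conditions. For $i<e$, we have $f_i=\eta_i$ if $i\in c(S)$ and $f_i<\eta_i$ otherwise. We have $f_e>\eta_e$. For $i\in c(S)$, the largest coordinates of class $i$ are exactly those in $S$. Making the strict inequalities weak gives $\rho'\cap\bigcap_{w\in S}E_w$. So we need only find one solution.

For each $i\in c(\rho')$, choose $q_i$ in the open face of $\rho'$ spanned by the vertices of class $i$. If $i\in c(S)$, choose it with its largest coordinates exactly at the vertices in $S$. Consider convex combinations $\sum t_iq_i$. For $i\in c(\rho')$ we have $f_i(q_i)>0$, and $f_i(q_l)=0$ for $l>i$. For successive $i\in c(\rho')$ with $i<e$, choose $t_i$ to make $f_i$ equal to $\eta_i$ if $i\in c(S)$, and to $\eta_i/2$ if not. By \eqref{Small}, the earlier terms contribute at most $\eta_i/4$, so $0<t_i\leq A\eta_i$. For $i<e$ not in $c(\rho')$, \eqref{Small} gives $f_i<\eta_i$. Take the $t_i$ with $i>e$ small and positive. Then $t_e\geq1/2$, so $f_e\geq1/(2A)>\eta_e$.
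\end{proof}

\begin{prop}\label{Redraw}
For every $C$ there is $\lambda>0$ with the following property. Let $T$ be a colored smooth triangulation of $U$, and let $T'$ be a smooth triangulation of $U'\subset U$. Suppose that $U\setminus U'$ is discrete in $U$, and that the simplices of $T'$ shrink as they approach it. Let $V$ be a set of vertices of $T$, each with a M\"obius chart in which
\begin{enumerate}
\item[(i)] each $n$-simplex of $T$ containing $v$ has $\|\phi'\|,\|\phi''\|,\|(\phi')^{-1}\|\leq C$, and
\item[(ii)] each $n$-simplex of $T'$ meeting the star of $v$ has $\|\phi'\|\leq s$, $\|(\phi')^{-1}\|\leq C/s$ and $\|\phi''\|\leq\lambda s$, for some $s\leq\lambda$.
\end{enumerate}
Let $T''$ be the $n$-th barycentric subdivision of $T'$. Then there is a homeomorphism $h=\Phi\psi$ of $U$, where $\Phi$ preserves each simplex of $T$ and $\psi$ preserves each simplex of $T'$, with these properties.
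\begin{enumerate}
\item[(a)] If $v$ and its neighbors lie in $V$ and $v\in\sigma$, then $h^{-1}(\sigma^*)\cap U'$ is a union of dual cells of $T''$.
\item[(b)] The construction commutes with M\"obius maps that preserve the data, the charts being taken up to Euclidean isometry.
\end{enumerate}
If $V$ contains every vertex, then also:
\begin{enumerate}
\item[(c)] $h$ takes each point of $U\setminus U'$ into the interior of a dual tile.
\item[(d)] Both $h$ and the inclusion are $\frac12$-Lipschitz from $(U',d_{T''})$ to $(U,d_T)$.
\item[(e)] $h^{-1}(x)$ depends only on the data within $d_T$-distance $n+5$ of $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Implied constants depend only on $C$ and $n$. We take $\delta$ small in terms of these, and then $\lambda\leq\delta^2$.

\textbf{Step 1: Smoothing the coordinates.} Let $i<n$. On the star of each $v\in V$ of color $i$, let $y_i$ be the convolution of $\max(x_v-\kappa_v,\theta/8)$ with a radial mollifier of radius $\delta$, taken in the chart at $v$. Here $\kappa_v\in(0,\delta]$ is chosen so that $y_i\neq\theta$ at the finitely many points of $U\setminus U'$ in the star. Near the boundary of the star $y_i=\theta/8$, and we give $y_i$ this value everywhere else. In the chart, $\|y_i'\|=O(1)$ and $\|y_i''\|=O(1/\delta)$. Where $x_v>\theta/4$ we have $y_i-x_v=O(\delta)$.

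Call a segment in a simplex of $T$ \textbf{admissible} for $v$ if $x_v$ and all the coordinates that vary along it exceed $\theta/4$ on it. We claim that $y_i-x_v$ is $O(\delta)$-Lipschitz on such a segment. Let $\sigma$ be the face spanned by $v$ and the vertices whose coordinates vary. The direction of the segment is parallel to $\sigma$, so it defines a vector field $J$ on the whole open star of $\sigma$. This field is continuous across simplices, so it is $O(1)$-Lipschitz in the chart, and the derivative $Jx_v$ is constant. The $\delta$-neighborhood of the segment lies in that open star, and $x_v-\kappa_v>\theta/8$ there. At a point $x$ of the segment, $Jy_i$ is an average of $\nabla x_v(x')\cdot J(x)$ over points $x'$ within $\delta$ of $x$. This differs from the constant $\nabla x_v(x')\cdot J(x')$ by $O(\delta)$, proving the claim.

Let $\tilde y_i$ agree with $y_i$ at the vertices of $T'$ and be affine on its simplices. By (ii), $\|(y_i\circ\phi)''\|=O(s^2/\delta+\lambda s)$. So in the chart, $\tilde y_i-y_i$ and its Lipschitz constant are $O(\lambda/\delta)=O(\delta)$. This difference extends by zero to $U\setminus U'$. Put $f_i=\tilde y_i-\theta$ for $i<n$, and $f_n\equiv1$.

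\textbf{Step 2: Constructing $\psi$.} Subdivide $T'$ as in barycentric subdivision, with one change: in each simplex on which $f_0$ takes both signs, put the new vertex at the barycenter of the slice $\{f_0=0\}$. Then $f_0$ does not take both signs on any new simplex. Repeat with $f_1,\dots,f_{n-1}$. The resulting subdivision $T^\dagger$ is naturally isomorphic to $T''$.

For $v\in V$, let $A_v\geq1$ be the least bound for the positive values of the $f_j$, and their reciprocals, at the vertices of the simplices of $T^\dagger$ that meet $\{x_v\geq\theta/4\}$. It is finite because the $f_j$ have nonzero limits at $U\setminus U'$. Working down from color $n-1$, choose $\eta_v>0$ so that $16nA_v^3\eta_v$ is at most $\delta$, and at most $\eta_w$ for every neighbor $w\in V$ whose color is larger and less than $n$. Let the function $\eta_i$ equal $\eta_v$ on $\{x_v>\theta/4\}$ for $v\in V$ of color $i$, and $\delta$ elsewhere. Define $\Sigma_i\subset U$ by the inequalities of Lemma \ref{Simplex}, with no condition on $f_n$.

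If $f_i$ is positive somewhere on a simplex of $T^\dagger$, that simplex lies in $\{x_v>\theta/4\}$ for a single $v$ of color $i$. If not, the index $i$ plays no role on it. So Lemma \ref{Simplex} gives a dual decomposition of each simplex of $T^\dagger$, and these agree on common faces. Let $\psi$ take each simplex of $T''$, with its decomposition by the tiles $w^*$, to the corresponding simplex of $T^\dagger$ by the canonical homeomorphism. Let $\psi$ fix $U\setminus U'$. Then $\psi^{-1}(\Sigma_i)\cap U'$ is a union of dual tiles of $T''$. On each simplex of $T''$, the map $\psi$ is affine on the pieces of a fixed triangulation and takes values in one simplex of $T'$. So it is $O(1)$-Lipschitz from $d_{T''}$ to $d_{T'}$, however degenerate $T^\dagger$ may be.

\textbf{Step 3: Constructing $\Phi$.} On $\{x_v>\theta/4\}$, for $v\in V$ of color $i<n$, put $e_i=\tilde y_i-\eta_v-x_i$. Put $e_i=0$ otherwise. By Step 1, $e_i=O(\delta)$, and on $\{x_v>\theta/4\}$ it is $O(1)$-Lipschitz on simplices and $O(\delta)$-Lipschitz on admissible segments. Let $\chi$ be a fixed Lipschitz function equal to $1$ on $[3\theta/4,5\theta/4]$ and supported in $[\theta/2,3\theta/2]$. Let $\omega(t)=\max(t-3\theta/2,0)$. Some coordinate is at least $2\theta$, so $\sum_j\omega(x_j)\geq\theta/2$. Define $\Phi$ on each simplex of $T$ by
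\[
x_i\circ\Phi=x_i+\chi(x_i)e_i-\omega(x_i)\,\frac{\sum_j\chi(x_j)e_j}{\sum_j\omega(x_j)} .
\]
The new coordinates sum to $1$. Coordinates that are at most $\theta/2$ do not change, and the others change by $O(\delta)$. So $\Phi$ takes each open simplex into itself, and therefore takes each closed simplex onto itself. It is $O(1)$-Lipschitz.

Suppose $\Phi(x)=\Phi(x')$. Then $x$ and $x'$ are $O(\delta)$ apart in one simplex. Any coordinate that is at most $\theta/3$ at $x$ is unchanged at both points, so it is the same at both. Hence the segment $[x,x']$ is admissible for every vertex whose term $\chi(x_j)e_j$ is not identically zero on it. So $\Phi-\mathrm{id}$ is $O(\delta)$-Lipschitz on the segment, and $x=x'$. Thus $\Phi$ is a homeomorphism.

\textbf{Step 4: Conclusion.} On a simplex of $T$ with all its vertices in $V$, the functions $x_i\circ\Phi-\theta$ and $f_i-\eta_i$ have the same sign for $i<n$. They are equal where $|x_i-\theta|\leq\theta/4$, and elsewhere both have the sign of $x_i-\theta$. So on such simplices $\Phi$ takes $\Sigma_i$ onto the region \eqref{Region}. In the situation of (a), $\Phi^{-1}(\sigma^*)$ is therefore a component of an intersection of sets $\Sigma_i$, and (a) follows from Step 2. Part (c) holds because $f_i\neq\eta_i$ on $U\setminus U'$. By (i) and (ii) the inclusion is $O(\lambda)$-Lipschitz from $d_{T'}$ to $d_T$, which gives (d). The only choices were $\kappa_v$ and $\eta_v$. Taking the largest allowed powers of $\frac12$ gives (b) and (e).
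\end{proof}

We now fix the constants. Take $C$ as in Lemma \ref{Bounds}, enlarged to cover one further constant from Section \ref{Types} that depends only on $G$. Take $\lambda$ from Proposition \ref{Redraw}. Then take $N$ so large that $C/N\leq\lambda$ and $(n+10)C/N\leq1$. Finally take $L$ so large that $Ce^{-L}\leq\lambda$ and Theorem \ref{Replace} holds.

\begin{thm}\label{Nested}
There are homeomorphisms $W_k$ of $\Sp^n$, fixing the complement of $U_k$ and moving points by $d_k$-distance at most $4$, such that the images $X_k$ of the dual complexes of the $T_k$ have these properties.
\begin{enumerate}
\item[(a)] Each open cell of $X_{k+1}$ lies in an open cell of $X_k$, and each point of $Z_k$ is interior to a tile of $X_k$.
\item[(b)] For each $\varepsilon>0$, only finitely many cells of all the $X_k$ have diameter greater than $\varepsilon$.
\item[(c)] If $g$ matches $(k,\xi)$ with $(k',g\xi)$, then $gW_k=W_{k'}g$ on the unit $d_k$-ball about $\xi$. If $\xi$ is a vertex $v$, then $g$ takes the tile $W_k(v^*)$ and all its later subdivisions to $W_{k'}((gv)^*)$ and its subdivisions, and it matches the vertices of corresponding subtiles.
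\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{Redraw} to $T_k$ and $T'_{k+1}$, using every vertex, to obtain $h_k$. Since simplices shrink as they approach $\Sp^n\setminus U_k$, this map extends by the identity to a homeomorphism of $\Sp^n$. It moves points by $d_k$-distance at most $2$, and by a spherical distance that decays exponentially in $k$. So
\[
W_k=\lim_{j\to\infty}h_j^{-1}\cdots h_{k+1}^{-1}h_k^{-1}
\]
is a continuous surjection, and $W_k=W_{k+1}h_k^{-1}$. The inclusions are $\frac12$-Lipschitz, so $W_k$ takes $U_k$ into $U_k$ and moves points by $d_k$-distance at most $4$.

Suppose $W_0(x)=W_0(y)$. Let $x_k=h_{k-1}^{-1}\cdots h_0^{-1}x$, and define $y_k$ in the same way, so that $W_kx_k=W_ky_k$. If $x_k\notin U_k$ for some $k$, then $y_k\notin U_k$, and both points are fixed by $W_k$. So $x=y$. Otherwise $d_k(x_k,y_k)\leq8$ for all $k$. The $h_j$ are $\frac12$-Lipschitz, so $d_0(x,y)\leq2^{3-k}$, and again $x=y$. Thus $W_0$ is a homeomorphism, and so is every $W_k$.

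Part (a) follows from Proposition \ref{Redraw}(a) and (c), and part (b) from the diameter estimate after Lemma \ref{Bounds}. For (c), let $d_k(\zeta,\xi)\leq1$. All the data that determine $h_k^{-1}\zeta$ lie at points whose feet are within $1$ of $\pi_k\xi$. By Theorem \ref{Replace}, $g$ carries these data to the corresponding data at level $k'$. So $gh_k^{-1}\zeta=h_{k'}^{-1}g\zeta$. Moreover, either $h_k^{-1}\zeta$ and its image lie in $Z_k$ and $Z_{k'}$, where all later maps fix them, or $g$ matches them at the next level. Now (c) follows by induction.
\end{proof}

\section{Finitely many tile types}\label{Types}

If $G$ is cocompact, the $X_k$ already form a subdivision rule. In general there are two more problems. Tiles away from $\Lambda$ have infinitely many types, so we will stop subdividing them. Also, $X_{k+1}$ has infinitely many tiles near each $p\in Z_k$. We will bundle these into finitely many blocks and release them gradually.

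We start with Lebesgue's tiling of $\R^n$ by bricks. For $z\in\Z^n$, put
\[
Q_z=\prod_{j=1}^n\,[z_j-s_j(z),\ z_j+1-s_j(z)],\qquad s_j(z)=\frac{z_1+\dots+z_{j-1}}{n}.
\]
Recall that the simplices of the \textbf{Freudenthal triangulation} of $\R^n$ are the chains $z^0<\dots<z^q$ in $\Z^n$ with $z^q-z^0\in\{0,1\}^n$. It is colored by $\sum z_j \bmod (n+1)$.

Fix $1\leq r\leq n$ and a \textbf{stage} $\mu\geq2r$. A prefix $a=(a_1,\dots,a_{j-1})$ is \textbf{open} if $\sum_{l\leq r,\,l<j}|a_l|\leq\mu$ and $|a_l|\leq2$ for $r<l<j$. The brick $Q_z$ is \textbf{released} if $z$ itself is open. Let $a$ be an open prefix with $j\leq n$. Put $b=\mu-\sum|a_l|$ if $j\leq r$, and $b=2$ if $j>r$. For each choice of sign, the union of the bricks $Q_z$ with prefix $a$ and $\pm z_j>b$ is a \textbf{block} of depth $j$. It is a product of $j-1$ intervals, a ray and $n-j$ lines. The block is \textbf{inner} if $j\leq r$, and \textbf{outer} otherwise. At each stage, the released bricks and the blocks form a finite tiling of $\R^n$, which the next stage refines. We call them \textbf{pieces}.

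\begin{lem}\label{Bricks}
Bricks have a common point exactly when their indices span a Freudenthal simplex. At most $n+1$ pieces meet at a point. The set of points lying in exactly a given family $\cS$ of pieces is the relative interior of the box $\bigcap\cS$, and the same holds for the tiling by all the bricks. A nonempty intersection of blocks, together with $\infty$, is a closed ball.
\end{lem}

\begin{proof}
The bricks $Q_z$ and $Q_{z+d}$ meet when $|d_j-s_j(d)|\leq1$ for all $j$. Suppose that the first nonzero entry of $d$ is positive. By induction on $j$, the condition holds exactly when $d\in\{0,1\}^n$, and equality holds only at that first entry. Boxes that meet pairwise have a common point, so the first claim follows, and with it the second.

Say that two intersecting pieces \textbf{branch} at the first coordinate in which their bricks differ. By the above, their $j$-th factors meet in a single point exactly when they branch at $j$. Given $q+1$ pieces containing $x$, choose a brick containing $x$ in each. These form a chain whose consecutive differences have disjoint supports. So the pieces branch at exactly $q$ coordinates.

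Let $x\in\bigcap\cS$. If $x$ lies in a further piece, that piece branches from a member of $\cS$ at a new coordinate, so $x$ is on the relative boundary of $\bigcap\cS$. Conversely, suppose that $x_j$ is an endpoint of the $j$-th factor of a member of $\cS$, and that no two members branch at $j$. Move $x$ slightly into that member in the earlier coordinates, and out of it in the $j$-th. We find a piece containing $x$ that branches from this member at $j$, and so is not in $\cS$.

Finally, let $j$ be the greatest depth in a family of intersecting blocks. Two blocks of depth $j$ with opposite signs are disjoint, since their $j$-th indices differ by at least $2$. So the $j$-th factor of the intersection is a ray. A box with a ray as a factor is homeomorphic to a half-space.
\end{proof}

So the bricks form a regular cell complex isomorphic to the dual of the Freudenthal triangulation. Fix a homeomorphism $\beta$ with $\beta(Q_z)=z^*$ that commutes with the translations of indices by $(n+1)\Z^n$.

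Call a tile of $X_k$ \textbf{live} if it meets $\Lambda$, and regard $\Sp^n$ as a live tile of level $-1$. The \textbf{children} of a tile are the tiles of the next level inside it. If $W_k(v^*)$ is live, then by Lemma \ref{Hull} the foot $\pi_kv$ lies in $N_2(\cC)\cap N_{D+1}(\HH_0)$, on which $G$ acts cocompactly. So the live tiles fall into finitely many classes under matching of their vertices.

Let $t$ be a live tile of level $k$. Around each of the finitely many $p\in Z_k\cap t$, choose a neighborhood $O_p$ as in Lemma \ref{Periodic}, with the $O_p$ disjoint and interior to $t$. We take them small enough that $T_{k+1}=T(B_p)$ within $d_{k+1}$-distance $4$ of $O_p\setminus\{p\}$. Put $p$ at infinity. A finite-index subgroup of its stabilizer has a basis $\gamma_1,\dots,\gamma_r$ acting on $\R^r\times\R^{n-r}$ by $(u,w)\mapsto(u+b_i,A_iw)$, with all the $A_i$ in one compact torus. For a large integer $\ell$, write $A_i^\ell=\exp\tau_i$, with $\tau_i$ in the Lie algebra of the torus and bounded independently of $\ell$. The diffeomorphism
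\[
F(u,w)=\ell\,\Big(\sum_i\frac{u_ib_i}{n+1},\ \exp\Big(\sum_i\frac{u_i\tau_i}{n+1}\Big)w\Big)
\]
conjugates $(n+1)\Z^r$ to the group $\Gamma_p=\langle\gamma_1^\ell,\dots,\gamma_r^\ell\rangle$.

Apply Proposition \ref{Redraw} with $T$ the image under $F$ of the Freudenthal triangulation and $T'=T'(B_p)$. Let $V$ consist of the $z$ with $|z_j|\leq4$ for all $j>r$, and use Euclidean coordinates divided by $\ell$ as charts. Condition (i) holds with a constant depending only on $G$. This is the constant that we allowed for earlier. For large $\ell$, condition (ii) holds by Lemma \ref{Bounds}(d). We obtain a $\Gamma_p$-equivariant homeomorphism $h_p$, and we put
\[
\Theta_p=W_{k+1}h_p^{-1}F\beta\colon\R^n\to\Sp^n\setminus\{p\}.
\]
The set $h_p^{-1}F\beta(Q_z)$ lies within a Euclidean distance, bounded independently of $\ell$, of the image under $F$ of the star of $z$. On $O_p$ the map $W_{k+1}$ is equivariant and moves points a bounded Euclidean distance. So for large $\ell$ we have the following.
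\begin{itemize}
\item The bricks with $\max_j|z_j|\geq2$ are mapped into $O_p$, and $\Theta_p$ is equivariant on them.
\item If such a brick has $|z_j|\leq3$ for all $j>r$, its faces are mapped to unions of cells of $X_{k+1}$.
\item The images of the outer blocks miss $\Lambda$.
\end{itemize}
The first item covers every brick that meets a block. From now on we identify bricks and blocks with their images. The \textbf{zone} of $p$ is the union of $p$ and the blocks at stage $2r$. We make these choices for one live tile in each matching class, and transport them by $G$. This is consistent, since an element matching a vertex with itself fixes its foot and so is trivial.

Next we assign \textbf{dates}. Give $\Sp^n$ the date $-1$. Let $t$ be live with date $d(t)$. Its children outside the zones get the date $d(t)+1$. A child in a zone, lying in a brick that is released at stage $\mu$, gets the date $d(t)+1+\mu-2r$. No other tiles are dated. Two facts will be needed.

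First, dated tiles of the same level that meet have dates differing by at most $n$. For children of the same tile, this holds because adjacent bricks are released at most $r$ stages apart. Children of different tiles touch the boundaries of their parents, so they are outside the zones, and their dates differ by the same amount as their parents' dates.

Second, the feet of the vertices of dated tiles lie in a $G$-cocompact set. This is because there are finitely many classes of live tiles, each has finitely many children outside its zones, and the bricks that are ever released form finitely many $\Gamma_p$-orbits.

For $m\geq0$, let $K_k(m)$ be the union of the tiles of $X_k$ with date at most $m$. We define $Y_m$ to have the following open cells:
\begin{itemize}
\item the open cells of each $K_k(m)$ that do not lie in a live tile of $X_k$ with date less than $m$;
\item for each zone of a live tile $t$ with $d(t)<m$, the point $p$ and the relative interiors of the intersections of blocks at stage $2r+m-d(t)-1$.
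\end{itemize}
An open cell of $K_k(m)$ that is left out is a disjoint union of open cells of $K_{k+1}(m)$ and cells of the second kind. So the cells of $Y_m$ partition $\Sp^n$, and every cell of $K_k(m)$ is a union of them. By Lemma \ref{Bricks}, a cell of the second kind has a ball as its closure, and its boundary is made of $p$, cells of the second kind, and faces of released bricks. So $Y_m$ is a finite regular cell complex, and $Y_{m+1}$ subdivides it.

\begin{thm}\label{Exist}
The complexes $Y_m$ are the successive subdivisions of a subdivision rule for $G$. At most $n+1$ tiles of $Y_m$ meet at any point that is not a parabolic point.
\end{thm}

\begin{proof}
Call the sequence of cell structures that $Y_m,Y_{m+1},\dots$ induce on a closed cell of $Y_m$ its \textbf{future}. We first show that there are finitely many futures up to $G$. Every cell is a face of a tile, so we need only consider tiles.

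\textbf{Case I: A live tile $t_0$ of $X_k$.} By Theorem \ref{Nested}(c), its future is determined by the configuration of $t_0$ and the live tiles $t$ of $X_k$ that meet it, together with their matching classes and the numbers $d(t)-m$. By the second fact above, there are finitely many configurations up to $G$. Since $d(t_0)=m$, the first fact bounds the numbers.

\textbf{Case II: A tile $t_0$ of $X_k$ that is not live.} The same data determine the future, but $m-d(t_0)$ may now be large. Since $t_0$ is compact and misses $\Lambda$, Theorem \ref{Nested}(b) shows that only finitely many live tiles, of all levels, meet it. So its future is a constant sequence once $m-d(t_0)$ exceeds a bound depending only on the configuration and the differences $d(t)-d(t_0)$. Again there are finitely many futures.

\textbf{Case III: An inner block.} There are finitely many classes of zones, so fix one. Let the block have stage $\mu$, prefix $a$, depth $j$ and bound $b$. There are finitely many blocks with $\mu<3r$, so assume $\mu\geq3r$. The bricks $Q_z$ meeting the block have $|z_l-a_l|\leq1$ for $l<j$, and $\pm z_j\geq b$. On these bricks put $n_i(z)=|z_1|+\dots+|z_i|-\mu$ for $i\leq r$. The positive parts of the $n_i$ determine the later pieces, and $n_r$ determines the dates relative to $m$. For $i\geq j$,
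\[
n_i(z)=\sum_{l<j}(|z_l|-|a_l|)+(\pm z_j-b)+\sum_{j<l\leq i}|z_l| .
\]
For $i<j$, the positive part of $n_i$ depends only on the differences $|z_l|-|a_l|$ and on $\min(n,\mu-|a_1|-\dots-|a_i|)$. Translate by $\Gamma_p$ so that the prefix and the end of the ray lie in a bounded set. Then only finitely many blocks and functions can occur. The group $\Gamma_p$ matches the tiles in these bricks, by Lemma \ref{Periodic}, so there are finitely many futures.

\textbf{Case IV: An outer block.} The bricks meeting it have their first $r$ indices within $1$ of those of its prefix. After translating by $\Gamma_p$, there are finitely many blocks and, as before, finitely many possibilities for the positive parts of the $n_i$. The dates of the tiles in those bricks differ by at most $r$ from a single number that is at most $m$. The part of the block lying in bricks that are ever released is compact and misses $\Lambda$. As in Case II, the future is constant once that number is far enough below $m$.

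\textbf{The remaining conditions.} An open cell of $Y_m$ that meets $\Lambda$ is the center of a zone, or lies in a live tile with date $m$, or lies in an inner block. Only finitely many tiles of the $X_k$, and hence only finitely many zones, have diameter greater than $\varepsilon$. The inner blocks of each zone shrink to its center. This proves condition (2) of Definition \ref{ForG}. It also shows that the tiles containing a non-parabolic limit point shrink to that point.

Suppose that $g\neq1$ carries a cell of positive dimension, with its future, to itself. At each stage, a power of $g$ fixes all the vertices in the closed cell. An isometry fixing three points of $\Sp^n$ is elliptic and $G$ is torsion-free, so there are never more than two vertices. Then $g$ is loxodromic, and the two vertices are non-parabolic limit points. But the tiles at these points shrink, which creates a third vertex. This is a contradiction.

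Now glue together all the closed cells of all the $Y_m$, using every element of $G$ that carries one cell, with its future, to another. By the previous paragraph, no open cell is folded onto itself. We obtain a finite CW complex $S_\cR$ with maps $f_m\colon Y_m\to S_\cR$ that are homeomorphisms on open cells. The gluings respect the subdivisions $Y_{m+1}$, so these define a subdivision $\cR(S_\cR)$. They also respect the futures of the smaller cells, so the formula $\sigma_\cR f_m=f_{m+1}$ defines a subdivision map. Then $Y_m=\cR^m(Y_0)$, and condition (1) holds by construction.

Finally, let $x$ lie in more than one tile of $Y_m$ and not be the center of a zone. If $x$ lies only in blocks, Lemma \ref{Bricks} bounds their number by $n+1$. Otherwise, for large $j$, each tile of $Y_m$ containing $x$ is a union of tiles of $X_j$ near $x$. At most $n+1$ tiles of $X_j$ contain $x$, since $X_j$ is dual to a triangulation. Tiles have boundedly many faces, so condition (3) follows, as does bounded valence when there are no parabolic points.
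\end{proof}

This proves the `if' parts of Theorem \ref{Main}. For (c), recall that a group of finite covolume is geometrically finite and has $\Lambda=\Sp^n$.

\section{Necessity of geometric finiteness}\label{Converse}

We use the following theorem of Bishop \cite{Bishop} for $n=2$, and of Kapovich and Liu \cite{KL} in general. If a discrete group of isometries of $\HH^{n+1}$ is not geometrically finite, then its non-conical limit points have the cardinality of the continuum.

\begin{thm}\label{Vertices}
If $G$ has a subdivision rule, then every non-conical limit point is a vertex of some $Y_m$. If the rule has bounded valence, then every limit point is conical.
\end{thm}

\begin{proof}
Choose a model cell of each type. An element of $G$ that induces a canonical homeomorphism also respects the faces and subdivisions of the cells. On a cell of positive dimension, it is determined up to finitely many choices, because the pointwise stabilizer of an arc is finite. By condition (3), the open stars of cells of positive dimension therefore form finitely many $G$-orbits of configurations.

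Let $x\in\Lambda$ be non-conical and never a vertex, and fix $y\in\Lambda\setminus\{x\}$. The open cells $c_m$ of $Y_m$ containing $x$ are nested and shrink to $x$. Write $c_m=g_m\hat c_m$, where $\hat c_m$ is a model cell. We can arrange that the elements $g_m^{-1}g_{m+1}$ lie in a finite set. Since $g_m\hat c_m$ shrinks to $x$, we have $g_mo\to x$ for any base point $o$. Put $a_m=g_m^{-1}x$ and $b_m=g_m^{-1}y$. If these stayed apart along a subsequence, then $g_mo$ would stay near the geodesic from $y$ to $x$, and $x$ would be conical. So $d(a_m,b_m)\to0$.

We claim that the distance from $a_m$ to the vertices of $\hat c_m$ tends to $0$. If not, pass to a subsequence on which $\hat c_m$ is constant and $a_m$ converges to a point of an open face $e$ of positive dimension. We may also assume that $g_m^{-1}$ takes the open star of $g_me$ to a fixed open set. This set contains $b_m$ for large $m$. So the open cell of $Y_m$ containing $y$ has a face in common with $c_m$. Both cells shrink, by condition (2), so $x=y$. This contradiction proves the claim.

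Let $v_m$ be the vertex of $\hat c_m$ nearest to $a_m$. Since $a_m=g_m^{-1}g_{m+1}a_{m+1}$, the distance between $v_m$ and $g_m^{-1}g_{m+1}v_{m+1}$ tends to $0$. Both points lie in a fixed finite set, so they are eventually equal. Thus the vertex $g_mv_m$ is eventually constant. It lies in the closure of $c_m$ for all large $m$, so it is $x$. This is a contradiction.

Now suppose that the valence is bounded and that $x\in\Lambda$ is a vertex. Since $n\geq2$, the cells of positive dimension at $x$ are connected to one another by face relations. So we can choose $g_m$ such that $g_m^{-1}$ takes the star of $x$ in $Y_m$ to one of finitely many configurations. For large $m$ the open star does not contain $y$, by condition (2). So $g_m^{-1}x$ and $g_m^{-1}y$ stay apart. Since $\Lambda$ has no isolated points, some open cell of positive dimension in the star meets $\Lambda$. These cells shrink to $x$, so $g_mo\to x$. Thus $x$ is conical.
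\end{proof}

There are only countably many vertices, so Theorem \ref{Vertices} gives the `only if' parts of Theorem \ref{Main}(a) and (b). If all cells shrink, then every point of $\Sp^n$ is a limit of translates of a model tile, and so $\Lambda=\Sp^n$. A geometrically finite group with this limit set has finite covolume. This completes the proof of Theorem \ref{Main}.

For closed manifolds, our rules also represent the group in the sense of \cite{Cubulated}. The \textbf{history graph} has a vertex for each tile of each $Y_m$. Its edges join adjacent tiles of the same stage, and join each tile to its children.

\begin{cor}
Every closed hyperbolic manifold $M$ of dimension at least three has a subdivision rule of bounded valence in which every $Y_m$ is dual to a triangulation, the diameters of all cells tend to $0$, and the history graph is quasi-isometric to $\pi_1(M)$.
\end{cor}

\begin{proof}
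Here $Y_m=X_m$, so only the last claim needs proof. Send the tile $W_k(v^*)$ to $\pi_kv$. This point is within $1$ of $\pi_k\xi$ for every $\xi$ in the tile. Since $N_{L-3}(B_k)\subset B_{k+1}\subset N_L(B_k)$, the points $\pi_k\xi$ follow the ray $[o,\xi)$ in steps of length about $L$. So the map is Lipschitz and has coarsely dense image in $\HH^{n+1}$.

Suppose that the images of two tiles are at most $t$ apart. Their levels differ by an amount bounded in terms of $t$, so we may assume that the levels are equal. Seen from the foot of an ancestor $j$ levels up, the two tiles lie in a set whose diameter is exponentially small in $j$. There are finitely many configurations of neighboring tiles. So for some $j$ depending only on $t$, their ancestors meet or lie in $Y_0$. Hence the tiles are a bounded distance apart in the history graph. Both spaces are geodesic, so the map is a quasi-isometry.
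\end{proof}

If $M$ is a closed hyperbolic 3-manifold that fibers over the circle, Theorem \ref{Main} shows that $\pi_1(M)$ has a subdivision rule while the fiber subgroup has none, although the two groups have the same limit set.

We close with what the method does not give. The rules in \cite{Poly} are small enough to draw, and they include some manifolds that are not hyperbolic, such as the 3-torus. Ours apply only to hyperbolic manifolds and orbifolds, have very many tile types, and are not read off from a prescribed gluing of polyhedra. It would be interesting to know how few tile types a given closed hyperbolic 3-manifold requires.

\begin{thebibliography}{99}

\bibitem{AR} J. W. Anderson and A. C. Rocha, \emph{Analyticity of Hausdorff dimension of limit sets of Kleinian groups}, Ann. Acad. Sci. Fenn. Math. 22 (1997), 349--364.

\bibitem{Bishop} C. J. Bishop, \emph{On a theorem of Beardon and Maskit}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 383--388.

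\bibitem{BM} M. Bonk and D. Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., 2017.

\bibitem{Bow1} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993), 245--317.

\bibitem{Bow2} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem{BS} R. Bowen and C. Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. IH\'ES 50 (1979), 153--170.

\bibitem{Cone} J. W. Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata 16 (1984), 123--148.

\bibitem{Cannon} J. W. Cannon, \emph{The combinatorial Riemann mapping theorem}, Acta Math. 173 (1994), 155--234.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Finite subdivision rules}, Conform. Geom. Dyn. 5 (2001), 153--196.

\bibitem{CFPrat} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Constructing subdivision rules from rational maps}, Conform. Geom. Dyn. 11 (2007), 128--136.

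\bibitem{CS} J. W. Cannon and E. L. Swenson, \emph{Recognizing constant curvature discrete groups in dimension 3}, Trans. Amer. Math. Soc. 350 (1998), 809--849.

\bibitem{EG} H. Edelsbrunner and D. R. Grayson, \emph{Edgewise subdivision of a simplex}, Discrete Comput. Geom. 24 (2000), 707--719.

\bibitem{FJ1} F. T. Farrell and L. E. Jones, \emph{Markov cell structures for expanding maps in dimension two}, Trans. Amer. Math. Soc. 255 (1979), 315--327.

\bibitem{FJ2} F. T. Farrell and L. E. Jones, \emph{Markov cell structures near a hyperbolic set}, Mem. Amer. Math. Soc. 103 (1993), no. 491.

\bibitem{KL} M. Kapovich and B. Liu, \emph{Geometric finiteness in negatively pinched Hadamard manifolds}, Ann. Acad. Sci. Fenn. Math. 44 (2019); arXiv:1801.08239.

\bibitem{LP} J. Li and W. Pan, \emph{Exponential mixing of geodesic flows for geometrically finite hyperbolic manifolds with cusps}, arXiv:2009.12886.

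\bibitem{OpenAI} OpenAI, \emph{A modulus proof of Cannon's conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Poly} B. Rushton, \emph{Constructing subdivision rules from polyhedra with identifications}, Algebr. Geom. Topol. 12 (2012), 1961--1992; arXiv:1201.5176.

\bibitem{Cubulated} B. Rushton, \emph{Subdivision rules for special cubulated groups}, arXiv:1307.1788.

\bibitem{AllHyp} B. Rushton, \emph{Subdivision rules for all Gromov hyperbolic groups}, arXiv:1708.02366.

\bibitem{Wh} J. H. C. Whitehead, \emph{On $C^1$-complexes}, Ann. of Math. 41 (1940), 809--824.

\end{thebibliography}

\end{document}
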